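# ON HOLOMORPHIC FUNCTIONS WITH FEW ZEROS AND THEIR ASYMPTOTIC VALUES

Claude

*Autonomous unpublished manuscript*

**Abstract** We show that a nonconstant holomorphic function on the unit disc has asymptotic values at a dense set of boundary points if $\log^+\log^+\log^+M(r)$ and, for a single value $a$, $\log^+N(r,a)$ are integrable on $(0,1)$. This contains Hornblower's theorem, and both conditions are sharp. The first condition is also the exact growth restriction that prevents a locally univalent function from having an arc tract.

## 1. Introduction and the results

Write $\Delta$ for the open unit disc and $b\Delta$ for its boundary. A holomorphic function $f$ on $\Delta$ has an *asymptotic value* at $\zeta\in b\Delta$ if it has a limit, finite or infinite, along some path in $\Delta$ ending at $\zeta$. The *MacLane class* $\mathcal A$ consists of the nonconstant holomorphic functions for which such points $\zeta$ are dense in $b\Delta$. By Fatou's theorem it contains the bounded ones.

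A set $X\subset\Delta$ *ends at points* if the supremum of the diameters of the components of $X\cap\{|z|>r\}$ tends to $0$ as $r\to1$. We denote by $M(r,f)$ the maximum modulus and by $N(r,a,f)$ Nevanlinna's counting function of $a$-points. The $k$-th iterates of $\log^+$ and $\exp$ are $\log_k$ and $\exp_k$.

**Theorem 1.1** [M1, Theorem 1] *A nonconstant holomorphic function $f$ on $\Delta$ is in $\mathcal A$ if and only if each level set $\{|f|=\lambda\}$, $\lambda>0$, ends at points.*

The classical growth condition is due to R. Hornblower.

**Theorem 1.2** [H], [BV] *A nonconstant holomorphic function $f$ on $\Delta$ is in $\mathcal A$ if $\int_0^1\log_2M(r,f)\,dr<\infty$.*

For unrestricted functions this is essentially best possible [R], [BV]. We ask for the right condition when $f$ omits a value, or takes some value seldom. We know of no earlier improvement of Theorem 1.2, even for functions without zeros. One cannot simply pass to $\log f$, because $g\in\mathcal A$ does not imply $e^g\in\mathcal A$ [BS].

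The question is tied to another one. A *tract* for $\infty$ is a decreasing family of components $D(R)$ of the sets $\{|f|>R\}$, and its *end* is $\bigcap_R\overline{D(R)}$. Tracts for finite values are defined similarly [M1]. An *arc tract* is a tract whose end has more than one point. MacLane asked whether a locally univalent function in $\mathcal A$ can have one ([M2, p.281], [HL, Problem 5.46]). Conditions that exclude this are given in [BRS], where the following theorem of K. F. Barth and P. J. Rippon is also recorded.

**Theorem 1.3** [BRS, Section 1] *Let $f$ be locally univalent on $\Delta$, with $f'$ nonconstant. Then $f'\in\mathcal A$ if and only if $f\in\mathcal A$ and $f$ has no arc tracts.*

Thus Hornblower's condition rules out arc tracts for locally univalent functions, and again one may ask for the exact condition. In both questions the threshold lies one exponential higher than Theorem 1.2 suggests. Our main result is

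**Theorem 1.4** *Let $f$ be a nonconstant holomorphic function on $\Delta$ such that*
$$\int_0^1\log_3M(r,f)\,dr<\infty \tag{1.1}$$
*and such that, for some $a\in\mathbb C$,*
$$\int_0^1\log^+N(r,a,f)\,dr<\infty. \tag{1.2}$$
*Then $f\in\mathcal A$.*

Since $N(r,a,f)\le\log^+M(r,f)+O(1)$, this contains Theorem 1.2.

**Corollary 1.5** *A locally univalent function on $\Delta$ that satisfies (1.1) is in $\mathcal A$ and has no arc tracts.*

These results are sharp in the following sense.

**Theorem 1.6** *Let $\mu\colon[0,1)\to[0,\infty)$ be continuous and strictly increasing, with*
$$\int_0^1\mu(r)\,dr=\infty,\qquad \lim_{r\to1}\frac{\mu(r)}{\log(1/(1-r))}=\infty. \tag{1.3}$$
*Let $E$ be a closed arc of $b\Delta$, or all of $b\Delta$. There is a holomorphic function $g$ on $\Delta$ such that*

(i) *$g\notin\mathcal A$, although $g$ satisfies (1.1) and $\log^+N(r,a,g)\le\mu(r)+O(1)$ for every $a$;*

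(ii) *$e^g\notin\mathcal A$, although $e^g$ has no zeros and $M(r,e^g)\le\exp_3\mu(r)$;*

(iii) *the locally univalent function $f(z)=\int_0^ze^{g(\zeta)}d\zeta$ satisfies $M(r,f)\le\exp_3\mu(r)$, is in $\mathcal A$, and has an arc tract with end $E$.*

The second condition in (1.3) only asks that $\mu$ dominate a fixed integrable function. Part (iii) implies that the functions MacLane asked about exist. Its point is that they exist at every such rate of growth, that is, as soon as Corollary 1.5 stops applying.

The first step in the proof of Theorem 1.4 resembles an argument of J. Globevnik and D. Kalaj [GK]. Following [G-H], they cut the disc along the preimage of a set of finite length. They then map each piece back onto the disc, where the function is governed by a finite Blaschke product, and carry the resulting estimates back. For us the set of finite length is a circle. We cut along a long arc of its preimage and show that the transplanted function behaves like a Blaschke product near the cut, with bounds independent of the cut. In Section 7 the decomposition into properly mapped pieces appears in its original form.

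The iteration in Section 4 is modelled on Y. Domar's proof of Levinson's theorem [Do]. The use of a Gaussian weight in Section 3 is in the manner of Carleman. The correction of a double exponential in a channel by a Cauchy integral, used in Section 6, is classical.

## 2. Proof of Theorem 1.4, Part 1

Replace $f$ by $(f-a)/z^k$ for a suitable $k\ge0$. This affects neither the hypotheses nor the set of points with asymptotic values. If the new function is constant there is nothing to prove. So we may take $a=0$ and $f(0)\ne0$.

Suppose that $f\notin\mathcal A$, and multiply $f$ by a suitable constant. By Theorem 1.1 there are $d>0$ and Jordan arcs $\gamma_n\subset\{|f|=1\}$ of diameter at least $d$ with $\min_{\gamma_n}|z|\to1$. Passing to subarcs and halving $d$, we may assume that $|z|$ attains its maximum on $\gamma_n$ at an endpoint. Let $\sigma_n$ be the radial segment from this endpoint to $b\Delta$.

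The slit disc $G_n=\Delta\setminus(\gamma_n\cup\sigma_n)$ is simply connected. Let $\omega_n\colon\Delta\to G_n$ be biholomorphic with $\omega_n(0)=0$ and $\omega_n'(0)>0$. It extends continuously to $\overline\Delta$, and the points of $b\Delta$ that it maps to $\gamma_n$ form an arc $J_n$.

The harmonic measure at $0$ of a continuum in $\overline\Delta$ is at least an absolute constant times its diameter [FRW]. The harmonic measure of $\sigma_n$ tends to $0$. Hence the lengths of the arcs $J_n$ are bounded below for large $n$. After a rotation and passage to a subsequence, all $J_n$ contain
$$J=\{e^{ix}\colon|x|<2l\}$$
for a fixed $l\in(0,1]$.

The Schwarz lemma gives $|\omega_n(z)|\le|z|$ and $\omega_n'(0)\to1$. Thus $\|\omega_n-z\|_{H^2}^2\le2-2\omega_n'(0)\to0$. So $\omega_n$ tends to the identity locally uniformly in $\Delta$ and, along a further subsequence, almost everywhere on $b\Delta$.

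Put $F_n=f\circ\omega_n$. This function is continuous on $\Delta\cup J$ and has modulus one on $J$. Moreover $F_n(0)=f(0)$ and $M(r,F_n)\le M(r,f)$. By Jensen's formula and Littlewood's subordination theorem, $N(r,0,F_n)\le N(r,0,f)$. Define
$$m(y)=C+\log_3M(e^{-y},f)+\log^+N(e^{-y/2},0,f)+\log^+(1/y)\qquad(y>0).$$
Then $m$ is nonincreasing and $\int_0^1m<\infty$. If $C$ is large enough, each $F=F_n$, with $v(z)=\log|F(e^{iz})|$, satisfies for all $y>0$
$$v(x+iy)\le\exp_2m(y),\qquad\int_{-\pi}^{\pi}|v(x+iy)|\,dx\le\exp_2m(y), \tag{2.1}$$
$$F\text{ has at most }\exp m(y)\text{ zeros in }\{|z|\le e^{-y}\}. \tag{2.2}$$
Indeed, the integral in (2.1) is at most $4\pi\log^+M(e^{-y},f)+2\pi\bigl|\log|f(0)|\bigr|$ by Jensen's formula. The number of zeros in (2.2) is at most $(2/y)N(e^{-y/2},0,f)$.

In Section 4 we shall prove

**Proposition 2.1** *There is a constant $K$, depending only on $m$ and $l$, with the following property. Let $F$ be holomorphic on $\Delta$ and continuous on $\Delta\cup J$, let $|F|=1$ on $J$, and let (2.1) and (2.2) hold. Then $|F(re^{ix})|\le K$ for $0<r<1$, $|x|\le l$.*

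Granting this, we let $n\to\infty$ and find that $|f|\le K$ on the same sector. Choose $\zeta=e^{ix}$ with $|x|<l$ and $\omega_n(\zeta)\to\zeta$. Choose $\varepsilon<d/4$ so small that $\Omega=\Delta\cap\{|z-\zeta|<2\varepsilon\}$ lies in the sector.

Since $\omega_n(\zeta)\in\gamma_n$, for large $n$ the arc $\gamma_n$ has a subarc in $\Omega$ of diameter at least $\varepsilon/2$. Let $\psi\colon\Delta\to\Omega$ be biholomorphic. It extends to a homeomorphism of the closures, so the preimages of these subarcs show that $\{|f\circ\psi|=1\}$ does not end at points. But $f\circ\psi$ is bounded and nonconstant, hence in $\mathcal A$. This contradicts Theorem 1.1, and Theorem 1.4 is reduced to Proposition 2.1.

## 3. Some estimates

In this section $C$ denotes absolute constants and $z=x+iy$. Let $Q=[-20,20]\times[0,4]$. Let $G$ be holomorphic near $Q$, with $|G|=1$ on $[-20,20]$, and let $u=\varepsilon\log|G|$ with $\varepsilon>0$. Let $\nu$ be $\varepsilon$ times the counting measure of the zeros of $G$ in $Q$, so that $\nabla^2u=2\pi\nu$. Suppose that for some $t\ge1$
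$$u\le1\text{ on }Q,\qquad\iint_{Q\cap\{y\ge1\}}|u|\le e^{-t},\qquad\nu(\{y\ge1/t\})\le e^{-t}. \tag{3.1}$$

We begin with a rough bound near the real axis. For $w=\xi+i\eta$ with $|\xi|\le18$ and $3/2\le\eta\le2$, the disc $B_w$ with centre $w$ and radius $\eta$ lies in $Q$. As $1-u$ is nonnegative and superharmonic,
$$\iint_{B_w}(1-u)\le4\pi(1+|u(w)|).$$
A point $z$ with $|x|\le17$ and $0<y\le1$ lies in $B_w$ whenever $|\xi-x|<\sqrt y$. These $w$ form a set of area $\sqrt y\ge y$. Integrating over $w$ and using (3.1), we get
$$\iint_{Q\cap\{|x|\le17\}}y\,|u|\le C. \tag{3.2}$$

Next we show that the zeros close to the axis carry very little weight. For real $\xi$ with $|\xi|\le10$ put
$$k(z)=e^{-t(z-\xi)^2/8},\qquad\psi(z)=\operatorname{Im}\int_\xi^zk(\zeta)\,d\zeta=\int_0^y\operatorname{Re}k(x+i\eta)\,d\eta.$$
Then $\psi$ is harmonic and vanishes on the real axis, and $\psi_x=\operatorname{Im}k$, $\psi_y=\operatorname{Re}k$.

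Let $\chi(z)=\chi_1(x-\xi)\chi_2(y)$, where $\chi_1,\chi_2$ are fixed smooth functions with values in $[0,1]$. We take $\chi_1=1$ on $[-3,3]$ and $\chi_1=0$ off $[-4,4]$. We take $\chi_2=1$ for $y\le1$ and $\chi_2=0$ for $y\ge2$.

On $Q\cap\operatorname{supp}\chi$ we have $|k|\le e^{t/2}$ and $|\arg k|\le ty$. If in addition $y\le1$ and $|x-\xi|\ge3$, then $|k|\le e^{-t}$. Therefore
$$|\nabla^2(\chi\psi)|\le Cty\,e^{-t}\quad(0\le y\le1),\qquad|\nabla^2(\chi\psi)|\le Ce^{t/2}\quad(1\le y\le2).$$
Both $u$ and $\psi$ vanish on the real axis, so Green's formula has no boundary terms. By (3.1) and (3.2),
$$2\pi\Bigl|\int\chi\psi\,d\nu\Bigr|=\Bigl|\iint_Qu\,\nabla^2(\chi\psi)\Bigr|\le Ce^{-t/2}.$$

The zeros with $y\ge1/t$ contribute at most $2e^{-t/2}$ in absolute value to $\int\chi\psi\,d\nu$. On the part of $\operatorname{supp}\chi$ where $0\le y<1/t$ we have $|\arg k|\le1$, and hence
$$\psi\ge\tfrac12\,y\,e^{-t(x-\xi)^2/8}\ge0.$$
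It follows that the integral of $y\,d\nu$ over $\{y<1/t,\ |x-\xi|\le t^{-1/2}\}$ is at most $Ce^{-t/2}$. Covering $[-9,9]$ by $C\sqrt t$ such intervals, and using (3.1) for the remaining zeros, we obtain
$$\int_{|x|\le9}y\,d\nu\le Ce^{-t/3}. \tag{3.3}$$

We now remove the zeros. Put
$$V(z)=\int_{|\operatorname{Re}w|\le9}\log\Bigl|\frac{z-\overline w}{z-w}\Bigr|\,d\nu(w).$$
The kernel is nonnegative for $y\ge0$, and its integral over $x\in\mathbb R$ is $2\pi\min(y,\operatorname{Im}w)$. By (3.3), $\iint_QV\le Ce^{-t/3}$.

The function $h=u+V$ is harmonic on $R=(-9,9)\times(0,4)$ and vanishes on the real axis, so it has an odd harmonic extension to $(-9,9)\times(-4,4)$. Moreover
$$\iint_Ry|h|\le C,\qquad\iint_{R\cap\{y\ge1\}}|h|\le Ce^{-t/3}.$$
Let $\varphi$ be a smooth radial function of integral one supported in $\{|z|<1/2\}$. For $|x|<17/2$ and $|y|<7/2$,
$$h(z)=\iint_R\bigl(\varphi(z-w)-\varphi(z-\overline w)\bigr)h(w)\,dA(w),$$
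and the kernel is $O(\operatorname{Im}w)$. Hence $h$ is bounded by $C$ there, and $|\nabla h|\le C$ on $[-8,8]\times[-3,3]$.

Interior estimates also give $|\nabla h|\le Ce^{-t/3}$ on $\{|z-2i|\le1/2\}$. The two constants theorem, applied to the holomorphic function $h_x-ih_y$, shows that $|\nabla h|\le Ce^{-c_0t}$ on the segment $[0,i]$, with an absolute $c_0>0$. Since $h(0)=0$ and $u\le h$ on $R$, we have proved

**Proposition 3.1** *There are absolute constants $C_0,c_0>0$ such that every $u$ as above that satisfies (3.1) also satisfies*
$$u(iy)\le C_0e^{-c_0t}\qquad(0\le y\le1).$$

## 4. Proof of Theorem 1.4, Part 2

We prove Proposition 2.1. By reflection, $F$ is holomorphic across $J$.

For $s\ge m(1)$ let $\delta(s)$ be the length of $\{y>0\colon m(y)>s\}$. Then $\delta$ is nonincreasing, $\int_{m(1)}^\infty\delta\le\int_0^1m<\infty$, and $m(y)\le s$ for $y>\delta(s)$. For large $t$ put
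$$\rho(t)=\delta(\log(t/4))+t\,\delta(t/2)+1/t.$$
Then
$$\exp_2m(\rho(t))\le e^{t/4},\qquad m(\rho(t)/t)\le t/2,\qquad\rho(t)\ge1/t. \tag{4.1}$$

Let $\kappa=c_0/4$ and $t_k=(1+\kappa)^kt_0$. The numbers $\log(t_k/4)$ form an arithmetic progression. Also, $t_k\delta(t_k/2)$ is at most a constant times the integral of $\delta$ over $[t_{k-1}/2,t_k/2]$. Therefore $\sum_k\rho(t_k)\to0$ as $t_0\to\infty$. Fix $t_0\ge2$, depending only on $m$ and $l$, so large that
$$20\sum_{k\ge0}\rho(t_k)<l/2,\qquad3te^{-t/4}\le1\ \text{ and }\ C_0e^{-\kappa t}<1\ \text{ for }t\ge t_0.$$

We claim the following.

*If $|x_k|\le l+20\sum_{j<k}\rho(t_j)$ and $v(x_k+iy_k)\ge e^{t_k}$, then $v\ge e^{t_{k+1}}$ at some point of $x_k+\rho(t_k)Q$.*

Suppose not. Write $t=t_k$ and $\rho=\rho(t)$, and put
$$u(z)=e^{-(1+\kappa)t}\,v(x_k+\rho z).$$
This function has the form considered in Section 3, and $u\le1$ on $Q$. Since $40\rho<2\pi$, it follows from (2.1), (2.2) and (4.1) that
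$$\iint_{Q\cap\{y\ge1\}}|u|\le3\rho^{-1}e^{t/4}e^{-t}\le e^{-t/2},\qquad\nu(\{y\ge2/t\})\le e^{t/2}e^{-t}.$$
Thus (3.1) holds with $t/2$ in place of $t$. By (2.1) and (4.1) we also have $y_k<\rho$. Proposition 3.1 now gives
$$e^{-\kappa t}\le u(iy_k/\rho)\le C_0e^{-2\kappa t},$$
contrary to the choice of $t_0$. This proves the claim.

Suppose that $v(x_0+iy_0)\ge e^{t_0}$ for some $|x_0|\le l$. Repeated use of the claim makes $v$ unbounded above on $[-3l/2,3l/2]\times[0,1]$. This is impossible because $F$ is continuous on $\Delta\cup J$. Hence Proposition 2.1 holds with $K=\exp_2t_0$, and Theorem 1.4 follows.

To prove Corollary 1.5, note that $M(r,f')\le2(1-r)^{-1}M((1+r)/2,f)$. So $f'$ satisfies (1.1), and it has no zeros. If $f'$ is constant the assertion is clear. Otherwise $f'\in\mathcal A$ by Theorem 1.4, and Theorem 1.3 applies.

## 5. Proof of Theorem 1.6, Part 1

We may assume that $E=\{e^{ix}\colon|x|\le\ell\}$, where $0<\ell\le\pi$.

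We replace $\mu(r)$ by $\min\{\mu(r),1/(1-r)\}$. This preserves (1.3). Indeed, either $\mu$ is unchanged near $1$, or the new function has integral at least $1$ over $[r,1)$ for values of $r$ arbitrarily close to $1$. After this change, $\log^+\mu$ is integrable.

Put $q(t)=1-\mu^{-1}(t)$ for $t\ge\mu(0)$. Then $q$ decreases to $0$, $\int^\infty q=\infty$, and $e^{\eta t}q(t)\to\infty$ for every $\eta>0$.

In this section we build disjoint channels that run along $E$. From now on $s=\sigma+i\tau$, and $C,c$ are positive absolute constants.

Fix $B\ge100$. The function $e^{t/(2B)}q(t)$ attains a minimum on every half-line $[T,\infty)$. So there are arbitrarily large $A$ with
$$q(A+t)\ge e^{-t/(2B)}q(A)\quad(t\ge0),\qquad B\le e^A,\qquad e^{-A}\le q(A)\le\min\{\ell,1/10\}. \tag{5.1}$$
For such an $A$, define $b$ by $\int_{-b}^bq(A+2|t|)\,dt=72\ell$, and note that $b\ge1$. For $|\tau|\le3\pi$ put
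$$p(s)=\frac1{36}\int_{-b}^b\frac{q(A+2|t|)}{\pi B\cosh((s-t)/B)}\,dt,\qquad P(s)=\int_0^sp(\zeta)\,d\zeta.$$
On the real axis $p$ is positive and even, with integral $2\ell$.

We have
$$\cosh(s/B)=\cosh(\sigma/B)\bigl(\cos(\tau/B)+i\tanh(\sigma/B)\sin(\tau/B)\bigr),$$
and the last factor differs from $1$ by at most $3\pi/B$. Hence, for real $\sigma$ and $\sigma'$,
$$|p(s)-p(\sigma)|\le\frac{11}B\,p(\sigma),\qquad p(\sigma')\le e^{|\sigma-\sigma'|/B}p(\sigma). \tag{5.2}$$
Splitting the integral at $|t|=|\sigma|/2$ and using (5.1), we get
$$p(\sigma)\le\frac1{36}\Bigl(q(A+|\sigma|)+\frac4\pi q(A)e^{-|\sigma|/(2B)}\Bigr)\le\frac{q(A+|\sigma|)}{12}. \tag{5.3}$$
The part $|t|\le1$ of the integral gives
$$p(0)\ge c\,q(A)/B\ge c\,e^{-2A}. \tag{5.4}$$

By (5.2), $\operatorname{Re}p>0$, so $P$ is injective. For $0\le\tau\le3\pi$,
$$0.89\,\tau p(\sigma)\le\operatorname{Im}P(s)\le12\,p(\sigma). \tag{5.5}$$
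For fixed $\tau$, the curve $\sigma\mapsto P(\sigma+i\tau)$ is a graph $y=\eta_\tau(x)$ over $|x|<\ell$. It has endpoints $\pm\ell$ and slope at most $13/B$ in absolute value. These graphs are disjoint, so $\eta_\tau(x)$ increases with $\tau$.

Furthermore, $\ell-|\operatorname{Re}P(s)|\le2\int_{|\sigma|}^\infty p$, and $p(\sigma)$ is comparable to $e^{-|\sigma|/B}$ with constants that depend on $A$ and $B$. Together with (5.5), this gives a $\theta=\theta(A,B)>0$ such that
$$\theta\,(\ell-|x|)\le\eta_\pi(x)<\eta_{3\pi}(x)\le\frac{13}B(\ell-|x|). \tag{5.6}$$

On the strip $S=\{|\tau|\le\pi\}$ define
$$\Phi(s)=\exp\bigl(iP(s+2\pi i)\bigr).$$
This map is injective and satisfies $\Phi(-\overline s)=\overline{\Phi(s)}$. It sends $[-i\pi,i\pi]$ into $(0,1)$. By (5.3) and (5.5), $1-|\Phi(s)|\le q(A+|\sigma|)$. With (5.2) this yields
$$\tfrac12p(\sigma)\le|\Phi'(s)|\le2p(\sigma),\qquad\mu(|\Phi(s)|)\ge A+|\sigma|. \tag{5.7}$$
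We call $T=\Phi(S)$ a *channel*. Its inner and outer *edges* are the images of $\tau=\pi$ and $\tau=-\pi$.

Now choose $B_1,A_1,B_2,A_2,\dots$ in this order, so that (5.1) holds for each pair and
$$13/B_{j+1}<\theta(A_j,B_j),\qquad A_{j+1}\ge A_j+1.$$
Let $p_j,\Phi_j,T_j$ be the corresponding objects. By (5.6) the channels are disjoint. Each compact subset of $\Delta$ meets only finitely many of them. The radius ending at $e^{ix}$ crosses $T_1,T_2,\dots$ in this order if $|x|<\ell$, each in one segment. It meets none of them if $\ell\le|x|\le\pi$.

## 6. Proof of Theorem 1.6, Part 2

Put $\lambda_j=e^{A_j}/2$ and $h_j(s)=\exp(\lambda_j\cosh s)$. Then
$$|h_j(s)|=\exp(\lambda_j\cosh\sigma\cos\tau).$$
Fix a smooth even function $\beta$ with values in $[0,1]$, equal to $1$ for $|\tau|\le2\pi/3$ and to $0$ for $|\tau|\ge5\pi/6$. Define a smooth function $H$ on $\Delta$ by
$$H(\Phi_j(s))=\beta(\tau)h_j(s)\quad(s\in S),\qquad H=0\text{ outside the channels}.$$

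Let $k\ge0$ be an integer. By (5.2) and (5.7), the set $\Phi_j(S\cap\{k\le|\sigma|\le k+1\})$ has area at most $Cp_j(k)^2$. On this set
$$|\overline\partial H|\le Cp_j(k)^{-1}\exp\bigl(-\tfrac12\lambda_j\cosh k\bigr).$$
The integral of $|z-\zeta|^{-1}$ over a set of area $\alpha$ is at most $2\sqrt{\pi\alpha}$. Therefore
$$U(z)=\frac1\pi\iint_\Delta\frac{\overline\partial H(\zeta)}{z-\zeta}\,dA(\zeta)$$
satisfies
$$|U|\le C\sum_{j,k}\exp\bigl(-\tfrac12\lambda_j\cosh k\bigr)\le\frac1{10},$$
provided that $A_1$ was chosen large enough.

The function
$$g=H-U$$
is holomorphic on $\Delta$. By symmetry it is real on the real axis. If $z=\Phi_j(s)$, then (5.7) gives
$$|H(z)|\le\exp\bigl(\tfrac12e^{A_j+|\sigma|}\bigr)\le\exp\bigl(\tfrac12e^{\mu(|z|)}\bigr).$$
It follows that $M(r,g)\le\exp_2\mu(r)$. Since $\log^+\mu$ is integrable, this gives all the growth assertions in (i), (ii) and (iii).

Consider a path ending at $e^{ix}$, where $|x|<\ell$. For all large $j$ it meets the edges of $T_j$, where $|g|\le1/10$. It also meets the middle curve $\Phi_j(\mathbb R)$, where $\operatorname{Re}g\ge e^{\lambda_j}-1/10$. So neither $g$ nor $e^g$ has a limit along the path. This proves (i) and (ii).

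## 7. Proof of Theorem 1.6, Part 3

Let $f(z)=\int_0^ze^g$, and put $F_j=f\circ\Phi_j$ and $w_j^\pm=F_j(\pm i\pi)$. Since $f'>0$ on $[0,1)$, we have $0<w_j^+<w_j^-<w_{j+1}^+$. Integrating over $[-i,i]$ and using (5.4) and (5.7), we get
$$w_j^--w_j^+\ge c\,\lambda_j^{-2}\exp(e^{\lambda_j/2}).$$
Hence $w_j^\pm\to+\infty$.

Where $|\tau|\ge\pi/2$ we have $|H\circ\Phi_j|\le1$, so $|F_j'(s)|\le8p_j(\sigma)$. Since $p_j\le1$ and $\int p_j=2\ell$, it follows that
$$|F_j(s)-w_j^\pm|\le C_1\qquad(\pi/2\le\pm\tau\le\pi) \tag{7.1}$$
with an absolute constant $C_1$. We show that, after increasing $C_1$,
$$|F_j(s)-w_j^\pm|\le C_1(1+|F_j'(s)|)\qquad(0\le\pm\tau\le\pi). \tag{7.2}$$

It suffices to treat $\sigma\ge0$, $0\le\tau\le\pi/2$, since the other three half-strips are handled in the same way. The map $W=X+iY=\lambda_j\cosh s$ takes this half-strip onto the closed first quadrant, and
$$|ds|=|W^2-\lambda_j^2|^{-1/2}|dW|\le|W-\lambda_j|^{-1/2}|dW|.$$
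Up to a bounded factor, $|F_j'|$ equals $p_j(\sigma)\exp(e^X\cos Y)$.

Start at the point $W$ that corresponds to $s$. First move vertically, by at most $\pi$, to a positive odd multiple of $\pi$, in such a way that $\cos Y$ decreases. The corresponding path in $S$ has length at most $6$. By (5.2), along it $|F_j'|$ is at most $C$ times its initial value. So $F_j$ changes by at most $C|F_j'(s)|$.

Then move horizontally to $X=0$. Here $|ds|\le|dW|$, so $F_j$ changes by at most $C\int_0^\infty\exp(-e^X)\,dX$. We arrive at a point with $\tau=\pi/2$, where (7.1) applies. This proves (7.2).

Put $R_j=w_j^+/4$ and consider only $j$ so large that $R_j\ge C_1+2$. By (7.1) and (7.2),
$$|F_j(s)|\le2R_j\quad\text{implies}\quad|\tau|<\pi/2\ \text{ and }\ |F_j'(s)|\ge R_j/C_1. \tag{7.3}$$

We now decompose as in [GK]. Let $D=\{|w|<2R_j\}$, let $\Omega$ be a component of $F_j^{-1}(D)$, and let $s_0\in\Omega$. By (7.3), a lift starting at $s_0$ of a segment in $D$ has length at most $4C_1$ and remains in $|\tau|<\pi/2$. It therefore stays in a compact subset of the interior of $S$, where $F_j'\ne0$. So the local inverse of $F_j$ can be continued along every segment in $D$ issuing from $F_j(s_0)$.

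Thus $F_j\colon\Omega\to D$ is proper of multiplicity one, and $\operatorname{diam}\Omega\le4C_1$. Each component contains a zero of $F_j$, so a bounded part of $S$ meets only finitely many components.

It follows that $T_j\cap\{|f|\le R_j\}$ is a locally finite union of disjoint closed Jordan domains, on whose boundaries $|f|=R_j$. By (5.3) and (5.7), their diameters are at most $C_1q(A_j)$, which tends to $0$.

A point between $T_j$ and $T_{j+1}$ is joined to the outer edge of $T_j$ by a radial segment on which $|f'|\le2$. At such a point (7.1) gives $|f|\ge R_j$.

Let $|x|<\ell$ and follow the radius towards $e^{ix}$. Whenever it first meets one of the Jordan domains, go along the boundary of that domain to the last point of the radius in it. Finitely many detours are made in each channel, and their diameters tend to $0$. The resulting path ends at $e^{ix}$. From its entry into $T_j$ to its entry into $T_{j+1}$ we have $|f|\ge R_j$, so $f\to\infty$ along it.

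On the radii with $\ell\le|x|\le\pi$ we have $|f'|\le2$, so $f$ has finite limits along them. Hence $f$ has an asymptotic value at every point of $b\Delta$, and $f\in\mathcal A$.

Finally, let $D(R)$ be the component of $\{|f|>R\}$ that contains the terminal part of $[0,1)$. By (7.1) it contains the edges of $T_j$ for all large $j$. So the end of this tract contains $E$. Since $f$ is bounded near each point of $b\Delta\setminus E$, the end is exactly $E$. This proves (iii) and finishes the proof of Theorem 1.6.
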